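\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[The Daugavet property by truncation]{The Daugavet property for Lipschitz spaces by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ivakhno, Kadets and Werner that $\Lip(K)$ has the Daugavet property exactly when $K$ is local. Each implication follows from the definitions by truncating a Lipschitz function. The metric space $K$ need not be compact or complete.
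\end{abstract}

\maketitle

\section{Introduction}

The \textit{Daugavet property} of a real Banach space $X$ is the requirement that all bounded operators $T\colon X\to X$ of rank one satisfy
\begin{equation}\label{DE}
\|\Id+T\|=1+\|T\|.
\end{equation}
We refer to \cite{KSSW} and \cite{KMRW} for the general theory.

Let $(K,\rho)$ be a metric space with at least two points. By a \textit{pair} we mean an ordered pair of distinct points of $K$. The \textit{slope} of $f\colon K\to\R$ at the pair $(u,v)$ is
\[
f[u,v]=\frac{f(u)-f(v)}{\rho(u,v)}.
\]
The Banach space $\Lip(K)$ consists of the Lipschitz functions modulo constants, and $\|f\|$ is the supremum of the slopes of $f$. For each pair, $f\mapsto f[u,v]$ is a linear functional of norm one. Whenever values of functions are used, representatives are understood to be fixed.

Ivakhno, Kadets and Werner \cite[Theorem~3.3]{IKW} proved that, for compact $K$, the space $\Lip(K)$ has the Daugavet property if and only if $K$ is local, which means that the norm of each function can be computed from arbitrarily close pairs. Garc\'{\i}a-Lirola, Proch\'azka and Rueda Zoca \cite{GPR} removed the compactness assumption and identified the complete local spaces as the complete length spaces. What is new in this note is the proof of the equivalence, which we reach in Theorem~\ref{main}.

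To obtain the Daugavet property, both \cite{IKW} and \cite{GPR} first strengthen locality to ``spreading locality'', by an induction in \cite{IKW} and by way of rectifiable curves in \cite{GPR}. They then modify a function on many disjoint balls, estimate the new Lipschitz constants, apply McShane's extension theorem and average. Haller, Ostrak and P\~oldvere \cite[Theorem~1.4]{HOP} avoid spreading locality by working with the de Leeuw transform and finitely additive measures. Their result is a finer one about individual functions, and we do not recover it. Our argument replaces all of these steps by one observation: if $f$ and $g$ lie in the unit ball, then adding any horizontal layers of $f-g$ to $g$ does not lead out of the unit ball. Locality is then applied a single time.

The proof of the converse in \cite{IKW} had a gap, which was closed in \cite{IKW2} by means of the function
\[
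t\mapsto \frac{\rho(x,y)}2\cdot
\frac{\rho(x,t)-\rho(y,t)}{\rho(x,t)+\rho(y,t)}.
\]
One estimates its slopes, averages it with three other functions, and finishes by compactness or, in \cite{GPR}, by an iteration. We truncate the given function by two cones instead, and apply \eqref{DE} to one explicit operator.

Several ideas are borrowed. The principle that a functional is small on most of a family of disjoint perturbations underlies \cite[Theorem~3.1]{IKW}. The closest precedent for our layers that we know is in the work of Medina and Rueda Zoca \cite{MR}, who produce such perturbations by composing a function with maps of its range, in combination with spreading locality and McShane's theorem. The plan for the converse, namely to test \eqref{DE} on a slope functional and on a function that is steep only near the metric segment between two points, comes from \cite{IKW,IKW2}. No result from these papers is used in the proof.

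\section{Truncations and local metric spaces}

The following notion is from \cite{IKW}.

\begin{definition}\label{local}
We call $K$ \textit{local} if, given $f\in\Lip(K)$ and $\eps>0$, some pair $(u,v)$ satisfies $\rho(u,v)<\eps$ and $f[u,v]>\|f\|-\eps$.
\end{definition}

In other words, whenever $\|f\|>c$, there are arbitrarily close pairs at which the slope of $f$ exceeds $c$. It is enough to check this for nonconstant $f$ and $c>0$.

Our first truncation cuts a function into layers. For a Lipschitz function $w$, a number $\delta>0$, an integer $j$ and a finite set $F\subset\Z$ put
\[
w_j=\min\{\max\{w-j\delta,0\},\delta\},\qquad
w_F=\sum_{j\in F}w_j .
\]
These functions are Lipschitz, and $0\le w_F\le\delta|F|$.

\begin{lemma}\label{layers}
Let $(u,v)$ be a pair.
\begin{enumerate}
\item[(a)] For each finite $F\subset\Z$ there is $\theta\in[0,1]$ with $w_F[u,v]=\theta\, w[u,v]$.
\item[(b)] If $|w(u)-w(v)|<\delta$, there is a set $L$ of at most two integers such that $w_L[u,v]=w[u,v]$ and $w_j[u,v]=0$ for all $j\notin L$.
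\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $w(v)\le w(u)$. Then $w_j(u)-w_j(v)$ is the length of the part of the interval from $w(v)$ to $w(u)$ that lies in $[j\delta,(j+1)\delta)$. These half-open intervals partition $\R$, and an interval shorter than $\delta$ meets at most two of them.
\end{proof}

The second truncation keeps a given steep pair and removes all steep pairs that do not lie roughly between its two points.

\begin{lemma}\label{cones}
Let $f$ be a Lipschitz function with $f[x,y]>1$. Put
\[
A=f(x)-\rho(x,\cdot\,),\qquad B=f(y)+\rho(\,\cdot\,,y),\qquad
g=\min\{A,\max\{f,B\}\}.
\]
Then $g$ is Lipschitz and $g[x,y]=f[x,y]$. Every pair with $g[u,v]>1$ satisfies $f[u,v]>1$ and
\begin{equation}\label{between}
\rho(x,u)+\rho(u,v)+\rho(v,y)<f(x)-f(y).
\end{equation}
\end{lemma}

\begin{proof}
The functions $A$ and $B$ are $1$-Lipschitz, so $g$ is Lipschitz. From $A(x)=f(x)$ and $B(y)=f(y)<A(y)$ we see that $g$ agrees with $f$ at $x$ and $y$. Now let $g(u)-g(v)>\rho(u,v)$. Then
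\[
g(v)<A(u)-\rho(u,v)\le A(v),
\]
so $g(v)=\max\{f(v),B(v)\}$. It follows that
\[
g(u)>B(v)+\rho(u,v)\ge B(u),
\]
so $g(u)\le\min\{f(u),A(u)\}$. Therefore both $f(u)-f(v)$ and $A(u)-B(v)$ are at least $g(u)-g(v)$, and hence exceed $\rho(u,v)$. These are the two required inequalities.
\end{proof}

The rest of this section is needed only for Corollary~\ref{convex}. Say that $K$ has \textit{approximate midpoints} if for each pair $(x,y)$ and each $r>\rho(x,y)/2$ there is $z\in K$ with $\rho(x,z)<r$ and $\rho(z,y)<r$. Among complete spaces this condition describes the length spaces \cite[Section~2.4]{BBI}. The next proposition, including the test function in its proof, is essentially contained in \cite{GPR}.

\begin{prop}\label{mid}
The space $K$ is local if and only if it has approximate midpoints.
\end{prop}

\begin{proof}
Let $K$ be local and let $x,y,r$ be as above. Choose $s$ with $\rho(x,y)/2<s<\min\{r,\rho(x,y)\}$ and put
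\[
p=\max\{s-\rho(x,\cdot\,),0\},\qquad q=\max\{s-\rho(\,\cdot\,,y),0\}.
\]
Since $(p-q)[x,y]=2s/\rho(x,y)>1$, there is a pair with $\rho(u,v)<r-s$ and $p[u,v]+q[v,u]>1$. Neither summand exceeds $1$, so both are positive. Hence $p(u)>0$ and $q(v)>0$, that is, $\rho(x,u)<s$ and $\rho(v,y)<s$. Take $z=u$.

Conversely, let $K$ have approximate midpoints and let $f[x,y]>c>0$. Choose $r$ with $\frac12\rho(x,y)<r<\frac23\rho(x,y)$ and $2cr<f(x)-f(y)$, and take a corresponding point $z$. One of $f(x)-f(z)$ and $f(z)-f(y)$ exceeds $cr$. So $f$ has slope greater than $c$ at a pair whose distance is less than $\frac23\rho(x,y)$. Repeating this gives arbitrarily close pairs of that kind.
\end{proof}

\section{The Daugavet property and locality}

We begin with the sufficiency of locality.

\begin{thm}\label{suff}
If $K$ is local, then $\Lip(K)$ has the Daugavet property.
\end{thm}

\begin{proof}
Write a given rank-one operator as $Th=x^*(h)f$, where $\|f\|=1$ and $\|x^*\|=\|T\|$. Let $0<\eps<\min\{1,\|T\|/3\}$, and choose $g$ with $\|g\|\le1$ and $x^*(g)>\|T\|-\eps$. Cut $w=f-g$ into layers of height $\delta$, to be fixed shortly. For every finite $F\subset\Z$, Lemma~\ref{layers}(a) gives
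\begin{equation}\label{ball}
\|w_F\|\le2\qquad\text{and}\qquad\|g+w_F\|\le1,
\end{equation}
the latter because each slope of $g+w_F$ is a convex combination of the corresponding slopes of $g$ and $f$.

Let $J=\{j\in\Z: x^*(w_j)<-\eps\}$. Each finite $F\subset J$ satisfies $\eps|F|\le|x^*(w_F)|\le2\|T\|$. Thus $|J|\le2\|T\|/\eps$ for every $\delta$, and so $w_J\to0$ uniformly as $\delta\to0$. By looking at one fixed pair where $2f$ has slope greater than $2-\eps$, we can therefore fix $\delta$ such that $\|2f-w_J\|>2-\eps$. Locality now provides a pair with
\begin{equation}\label{pair}
\rho(u,v)<\delta/2\qquad\text{and}\qquad(2f-w_J)[u,v]>2-\eps.
\end{equation}

As $|w(u)-w(v)|<\delta$, we may take $L$ as in Lemma~\ref{layers}(b) and define
\[
h=g+w_{L\setminus J}.
\]
Then $\|h\|\le1$ by \eqref{ball}. We have added to $g$ at most two layers, with indices outside $J$, so $x^*(h)>\|T\|-3\eps>0$. By the choice of $L$,
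\[
h[u,v]=(g+w-w_J)[u,v]=(f-w_J)[u,v].
\]
Hence \eqref{pair} says that $h[u,v]+f[u,v]>2-\eps$, and each of these two slopes must exceed $1-\eps$. Consequently
\[
\|\Id+T\|\ge h[u,v]+x^*(h)f[u,v]>(1-\eps)(1+\|T\|-3\eps).
\]
Letting $\eps\to0$ gives $\|\Id+T\|\ge1+\|T\|$; the reverse inequality is trivial.
\end{proof}

For the necessity we show how \eqref{DE} turns a steep pair into a much closer one.

\begin{lemma}\label{short}
Let $\Lip(K)$ have the Daugavet property, and let $f\in\Lip(K)$ satisfy $f[x,y]=1+\eta$ with $0<\eta<1$. Then there is a pair with $f[u,v]>1$ and $\rho(u,v)<2\eta\,\rho(x,y)$.
\end{lemma}

\begin{proof}
Take $g$ from Lemma~\ref{cones} and define $Th=h[y,x]\,g$. Then $\|T\|=\|g\|\ge1+\eta$. By \eqref{DE} there are a function $h$ with $\|h\|\le1$ and a pair $(u,v)$ such that
\[
h[u,v]+h[y,x]\,g[u,v]>1+\|g\|-\eta.
\]
Replacing $h$ by $-h$ and exchanging $u$ with $v$ if necessary, we may assume that $0\le h[y,x]\le1$. The two summands are at most $1$ and $\|g\|$, respectively, so
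\[
h[u,v]>1-\eta>0\qquad\text{and}\qquad h[y,x]\,g[u,v]>\|g\|-\eta\ge1.
\]
The second inequality yields $g[u,v]>1$ and $h[y,x]>1-\eta/\|g\|>1-\eta$. Since $h(u)>h(v)$, we obtain
\[
(1-\eta)\rho(x,y)<h(y)-h(v)+h(u)-h(x)\le\rho(v,y)+\rho(x,u).
\]
On the other hand, Lemma~\ref{cones} gives $f[u,v]>1$ and
\[
\rho(x,u)+\rho(u,v)+\rho(v,y)<(1+\eta)\rho(x,y).
\]
Together, the last two displays show that $\rho(u,v)<2\eta\,\rho(x,y)$.
\end{proof}

This brings us to the theorem of \cite{IKW}, in the generality of \cite{GPR}.

\begin{thm}\label{main}
For every metric space $K$ with at least two points, $\Lip(K)$ has the Daugavet property if and only if $K$ is local.
\end{thm}

\begin{proof}
One implication is Theorem~\ref{suff}. For the other, let $\Lip(K)$ have the Daugavet property and let $\|f\|>c>0$. Choose a pair with $f[x,y]>c$. For every sufficiently small $\eta>0$ the number $c_\eta=f[x,y]/(1+\eta)$ exceeds $c$. Lemma~\ref{short}, applied to $f/c_\eta$, gives a pair with $f[u,v]>c_\eta>c$ and $\rho(u,v)<2\eta\,\rho(x,y)$. Hence $K$ is local.
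\end{proof}

The operator in Lemma~\ref{short} is the adjoint of a rank-one operator on the Lipschitz free space over $K$, the predual of $\Lip(K)$ that is the closed span of the slope functionals. Since taking adjoints preserves both sides of \eqref{DE}, the same proof shows that the free space has the Daugavet property if and only if $K$ is local, as was also found in \cite{IKW,GPR}.

Finally we recover the convexity criterion of \cite{IKW}, in the stronger form given in \cite{GPR}. It applies in particular to compact subsets of $L_p$ for $1<p<\infty$.

\begin{cor}\label{convex}
Let $K$ be a compact set with at least two points in a strictly convex Banach space. Then the Daugavet property of $\Lip(K)$ is equivalent to the convexity of $K$.
\end{cor}

\begin{proof}
By Theorem~\ref{main} and Proposition~\ref{mid}, the Daugavet property holds exactly when $K$ has approximate midpoints. Convex sets have them. Conversely, if $K$ has them and $x,y\in K$, compactness gives $z\in K$ with $\|x-z\|=\|z-y\|=\frac12\|x-y\|$, and strict convexity forces $z=\frac12(x+y)$. A closed set that contains the midpoint of any two of its points is convex.
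\end{proof}

\end{document}
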